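\documentclass[10pt, oneside]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\begin{center}
\textbf{THE DIMENSIONS OF LU(m,q) CODES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\small
\textsc{ABSTRACT:}
The LDPC codes $LU(m,q)$ have length $N=q^m$ and are defined by the $q$-regular graphs of Lazebnik and Ustimenko. Formulas for their dimensions are known for $m=2$ and $m=3$. We determine the dimension for every $m$ and every $q=2^t$ up to a factor $4\sqrt{\log_2N}$. For fixed $q$ it lies between constant multiples of $N/(\log N)^{3/2}$ and $N/\log N$. The rate tends to 0 if $t/m\to0$, and to 1 if $t/m^3\to\infty$. We also find the exact limiting rate of the Tanner codes on these graphs with Reed--Solomon local codes, and we show that the codes of Dinur, Liu and Zhang have vanishing rate throughout the range in which those authors proved local testability. The proofs use modules for a finite group acting on the graph, and digit sums of exponents of polynomials.\\

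\normalsize
\begin{center}
\textsc{1. Introduction}
\end{center}

Let $q=p^t$ with $p$ prime, let $k=\F_q$, and let $m\ge2$. Take two copies $P^*$ and $L^*$ of $k^m$, and call their elements points and lines. The point $(\xi_1,\dots,\xi_m)$ lies on the line $[\eta_1,\dots,\eta_m]$ when the first $m-1$ of the following equations hold:
\begin{equation}\label{inc}
\begin{gathered}
\eta_2-\xi_2=\xi_1\eta_1,\qquad \eta_3-\xi_3=\xi_1\eta_2,\\
\eta_i-\xi_i=\begin{cases}\eta_1\xi_{i-2}&\text{if } i\equiv0,1\pmod 4,\\ \xi_1\eta_{i-2}&\text{if } i\equiv2,3\pmod4\end{cases}\qquad(i\ge4).
\end{gathered}
\end{equation}
The incidence graph is the graph $D(m,q)$ of [12]. It is $q$-regular and has girth at least $m+4$; see [13] for a survey. Let $H(m,q)$ be the incidence matrix, with rows indexed by lines. In [10], this matrix and its transpose were taken as parity check matrices of binary codes, the $LU(m,q)$ codes. The two codes have length $N=q^m$ and the same dimension. Since the matrix is square, counting constraints says nothing about that dimension.

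The case $m=2$ was settled in [10]. For $m=3$ the graph is part of the symplectic generalized quadrangle. Using this, Sin and Xiang [15] found the dimension for odd $q$. Arslan [1], building on [14] and [3], showed that for $q=2^t$ it is
$$2^{3t}+2^{t+1}-1-\left(\frac{1+\sqrt{17}}2\right)^{2t}-\left(\frac{1-\sqrt{17}}2\right)^{2t}.$$
For $m\ge4$ the link with the quadrangle is lost. We know of no earlier result that decides whether the rate stays positive as $m$, and with it the girth, grows. Over the real numbers large girth forces the rank to be nearly full, but that is a spectral argument, and it does not apply to the 2-rank.

Write
$$R(m,q)=1-q^{-m}\rank_{\F_p}H(m,q).$$
For even $q$ this is the rate of $LU(m,q)$. Our main result covers all $m$ and all even $q$.

\begin{thm}\label{main}
Let $q=2^t$, $m\ge2$ and $R=R(m,q)$. Then
\begin{equation}\label{A}
\left(1+\frac{(m+4)^3}{4t}\right)^{-1/2}\le R\le\frac{2t}{m+2}
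\end{equation}
and
\begin{equation}\label{B}
\left(\frac m{m+2}\right)^t\le 1-R\le 2\exp\left(-\frac{6t}{(m+4)^3}\right).
\end{equation}
\end{thm}

The upper bound in (\ref{A}) is at most $1+3\sqrt{tm}$ times the lower bound, and $tm=\log_2N$. This gives the following.

\begin{cor}
Let $q=2^t$ and $N=q^m$.
\begin{enumerate}
\item[(i)] The dimension of $LU(m,q)$ is at most $2tN/(m+2)$, and at least this number divided by $4\sqrt{\log_2N}$.
\item[(ii)] For fixed $q$ there are constants $c,c'>0$ such that, for all $m$,
$$\frac{cN}{(\log N)^{3/2}}\le\dim LU(m,q)\le\frac{c'N}{\log N}.$$
\item[(iii)] The rate tends to $0$ if $t/m\to0$, and to $1$ if $t/m^3\to\infty$.
\end{enumerate}
\end{cor}

Thus for fixed even $q$ the family is not asymptotically good, although its rate falls only as a power of $\log N$. For $q=2$ the upper bound in (\ref{A}) is within a factor $3$ of the truth (see the end of section 3).

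There is a similar statement in every characteristic, for the codes over $\F_p$.

\begin{thm}\label{oddp}
Let $q=p^t$, $R=R(m,q)$ and $r=\lfloor m/2\rfloor+2$. The first inequality of (\ref{A}) and the second inequality of (\ref{B}) hold. If $r>2(p-1)$, then
$$1-R\ge\left(1-\frac{2(p-1)}r\right)^t.$$
\end{thm}

The method also applies when the single parity checks are replaced by Reed--Solomon codes, and to groups which are not $p$-groups. We say that a function from $k$ to a $k$-vector space \textit{has degree at most $d$} if it is given by a polynomial of degree at most $d$. The matrix units are denoted by $E_{i,j}$.

\begin{thm}\label{tanner}
Let $s\ge2$, let $\varphi\in k[z]$ have degree $n\ge1$, and put $\Lambda=k[z]/(\varphi)$. Let $G$ be a finite group with homomorphisms $u_1,\dots,u_s:(k,+)\to G$ and $\pi:G\to GL_s(\Lambda)$ such that
$$\pi(u_i(a))=I+azE_{i,i+1}\qquad(\text{indices modulo } s).$$
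Given integers $0\le d_i\le q-1$, let $C$ be the space of all $f:G\to k$ such that $a\mapsto f(gu_i(a))$ has degree at most $d_i$ for every $g\in G$ and every $i$. Let $\nu$ be the number of integer solutions of $e_1+\dots+e_s=q-1$ with $0\le e_i\le d_i$. Then
$$\frac{\dim C}{|G|}\le \nu\binom{q+s-2}{s-1}^{-1}+\frac{q-1}n.$$
In particular, the rate of $C$ is at most $(q-1)/n$ if $d_1+\dots+d_s<q-1$.
\end{thm}

The codes of Dinur, Liu and Zhang [6] are the case $s=3$, $G=SL_3(\Lambda)$, with $\varphi$ irreducible. These codes have constant relative distance and, for $q$ prime and $d_1=d_2=d_3<q/4$, they are locally testable. It is asked in [6] what their rate is, and whether some choice of parameters gives a constant rate as well. By Theorem \ref{tanner}, the rate tends to 0 throughout this range, and indeed whenever $d_1+d_2+d_3<q-1$.

For $s=2$ we obtain an exact limit. The $q$ edges at a vertex of $D(m,q)$ are labelled by the first coordinate of their other end. Let $T(m,q;d_1,d_2)$ be the code of $k$-valued functions on the edges which, as functions of this label, have degree at most $d_1$ at every point and at most $d_2$ at every line.

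\begin{cor}\label{limit}
For fixed $q,d_1,d_2$, the rate of $T(m,q;d_1,d_2)$ tends to
$$\max\left\{0,\ \frac{d_1+1}q+\frac{d_2+1}q-1\right\}$$
as $m\to\infty$.
\end{cor}

So on these graphs constraint counting is asymptotically exact. On other coset graphs it is not, as Kopparty and Tamo [11] have shown.

We do not obtain an exact formula for the dimension of $LU(m,q)$. For even $q\ge4$ the true power of $\log N$ in Corollary 2(ii) remains undetermined. Our arguments work in the defining characteristic, so they say nothing about the binary codes for odd $q$.

In section 2 we express $H(m,q)$ by an element of the group algebra of a $p$-group. In section 3 we bound the rank from below by evaluating this element on a small module, and in section 4 we bound it from above. Theorem \ref{tanner} and Corollary \ref{limit} are proved in section 5.

\begin{center}
\textsc{2. The Group Of The Graph}
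\end{center}

The equations (\ref{inc}) were originally derived from an affine Lie algebra [12], [13]. We need an associative version of this description, and we give the details.

Let $A=k\langle x,y\rangle/(x^2,y^2)$. The words in which $x$ and $y$ alternate form a basis of $A$. For $i\ge1$, let $w_i$ be the alternating word of length $\lfloor(i+3)/2\rfloor$ which begins with $y$ if $i$ is odd and with $x$ if $i$ is even. Thus
$$w_1=yx,\quad w_2=xy,\quad w_3=yxy,\quad w_4=xyx,\quad w_5=yxyx,\ \dots$$
The word $w_i$ ends in $x$ exactly when $i\equiv0,1\pmod4$. For $i\ge3$, removing its last letter leaves $w_{i-2}$. The $w_i$ with $i>m$ span a two-sided ideal, and we write $A_m$ for the quotient. The elements
$$g=1+g_xx+g_yy+\sum_{i=1}^mg_iw_i$$
of $A_m$ form a $p$-group under multiplication. We have $(gh)_1=g_1+h_1+g_yh_x$ and $(gh)_2=g_2+h_2+g_xh_y$. Hence $g\mapsto g_1+g_2-g_xg_y$ is a homomorphism of this group onto $(k,+)$. Its kernel $G_m$ has order $q^{m+1}$ and contains the subgroups
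$$U_1=\{u_1(a)=1+ax: a\in k\},\qquad U_2=\{u_2(b)=1+by: b\in k\},$$
which intersect trivially.

\begin{lem}\label{coset}
The points can be identified with the cosets $gU_1$ in $G_m$, and the lines with the cosets $gU_2$, so that a point lies on a line exactly when the two cosets meet. The first coordinate of $gU_1$ is $g_y$, and that of $gU_2$ is $g_x$.
\end{lem}

\begin{proof}
Each coset of $U_1$ has a unique element $P$ with $P_x=0$. Then $P_1=-P_2$, and $P_y,P_2,\dots,P_m$ are arbitrary. Likewise each coset of $U_2$ has a unique element $L$ with $L_y=0$, and $L_1=-L_2$. Put $\xi_1=P_y$ and $\eta_1=L_x$. Note that the coefficient of $y$ is constant on $PU_1$, and that of $x$ is constant on $LU_2$.

The cosets meet when $P(1+ax)=L(1+by)$ for some $a,b$. The coefficients of $x$ and $y$ force $a=\eta_1$ and $b=\xi_1$. The coefficients of $w_1$ and $w_2$ give the same condition, namely $L_2-P_2=-\xi_1\eta_1$. For $3\le i\le m$, the coefficient of $w_i$ gives
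$$L_i-P_i=\begin{cases}\eta_1P_{i-2}&\text{if }i\equiv0,1\pmod4,\\-\xi_1L_{i-2}&\text{if }i\equiv2,3\pmod4.\end{cases}$$
Define signs by $\epsilon_2=\epsilon_3=-1$ and, for $i\ge4$, by $\epsilon_i=\epsilon_{i-2}$ in the first case and $\epsilon_i=-\epsilon_{i-2}$ in the second. Put $\xi_i=\epsilon_iP_i$ and $\eta_i=\epsilon_iL_i$ for $i\ge2$. Then $L_1=\eta_2$, and the conditions become (\ref{inc}).
\end{proof}

For a finite group $G$, let $k[G]$ be the space of functions $G\to k$, with the action $(gf)(h)=f(hg)$. This is the regular module for the group algebra $kG$. In $kG_m$, let $N_1$ and $N_2$ be the sums of the elements of $U_1$ and $U_2$.

\begin{lem}\label{norm}
The $p$-rank of $H(m,q)$ equals the rank of $N_2N_1$ on $k[G_m]$.
\end{lem}

\begin{proof}
The image of $N_1$ consists of all functions that are constant on the cosets $gU_1$, that is, of all functions on $P^*$. If $f$ is such a function, then $(N_2f)(g)=\sum_bf(gu_2(b))$ is the sum of $f$ over the $q$ points of the line $gU_2$. So $N_2$ acts on the image of $N_1$ as $H(m,q)$. Extending scalars from $\F_p$ to $k$ does not change the rank.
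\end{proof}

\begin{center}
\textsc{3. Comparison With Small Modules}
\end{center}

All modules are finite dimensional over $k$ in this section, and tensor products are over $k$, with the diagonal action. For any finite group $G$ and any $kG$-module $W$ there is a standard isomorphism
\begin{equation}\label{free}
W\otimes k[G]\simeq k[G]^{\oplus\dim W}.
\end{equation}
It sends a $W$-valued function $f$ to $h\mapsto h\cdot f(h)$.

The next lemma says that, for a $p$-group, the regular module has the largest normalized rank. The filtration in its proof is the one used to show that normalized mod $p$ Betti numbers decrease in $p$-towers [7, section 11], [2].

\begin{lem}\label{dom}
Let $G$ be a finite $p$-group, $W\ne0$ a $kG$-module and $\alpha\in kG$. Then
$$\frac{\rank(\alpha\text{ on }k[G])}{|G|}\ge\frac{\rank(\alpha\text{ on }W)}{\dim W}.$$
\end{lem}

\begin{proof}
All $|G|$ composition factors of $k[G]$ are trivial. Hence $W\otimes k[G]$ has a chain of submodules with $|G|$ factors, each isomorphic to $W$. In a basis adapted to this chain, $\alpha$ is block triangular. Its rank is therefore at least $|G|$ times its rank on $W$. By (\ref{free}), the same rank is $\dim W$ times the rank on $k[G]$.
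\end{proof}

It is now enough to find one module on which $N_2N_1$ can be computed and has large rank. We build it from Frobenius twists, in the manner of the Steinberg module of $SL_2(q)$. Recall that for $e\ge0$ the sum $\sum_{a\in k}a^e$ is $-1$ if $e$ is a positive multiple of $q-1$, and is $0$ otherwise.

\begin{lem}\label{twist}
Let $M\ne0$ be a $kG_m$-module on which $u_1(a)$ and $u_2(b)$ act as $\sum_{j=0}^{p-1}a^jB_j$ and $\sum_{j=0}^{p-1}b^jC_j$, for fixed matrices $B_j$, $C_j$. Then
$$1-R(m,q)\ge\left(\frac{p\,\rank(C_{p-1}B_{p-1})}{\dim M}\right)^t.$$
\end{lem}

\begin{proof}
Let a superscript $(i)$ indicate that all matrix entries have been raised to the power $p^i$, and put
$$W=M^{(0)}\otimes M^{(1)}\otimes\dots\otimes M^{(t-1)}.$$
On $W$ the element $N_1$ acts as
$$\sum_{0\le j_0,\dots,j_{t-1}\le p-1}\Big(\sum_{a\in k}a^{j_0+j_1p+\dots+j_{t-1}p^{t-1}}\Big)B_{j_0}^{(0)}\otimes\dots\otimes B_{j_{t-1}}^{(t-1)}.$$
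The exponents run once through $0,\dots,q-1$. So only the term with all $j_i=p-1$ survives, and $N_1$ acts as $-\bigotimes_iB_{p-1}^{(i)}$. In the same way $N_2$ acts as $-\bigotimes_iC_{p-1}^{(i)}$. Hence $N_2N_1$ has rank $\rank(C_{p-1}B_{p-1})^t$ on $W$. Apply Lemmas \ref{norm} and \ref{dom}, using $|G_m|=q^mp^t$.
\end{proof}

\begin{cor}\label{low2}
If $q=2^t$ and $h=\lfloor(m+3)/4\rfloor$, then
$$1-R(m,q)\ge\left(\frac{2h}{2h+1}\right)^t\ge\left(\frac m{m+2}\right)^t\ge1-\frac{2t}{m+2}.$$
\end{cor}

\begin{proof}
Let $M$ have basis $v_0,\dots,v_{2h}$. For $j<2h$, put $xv_j=v_{j+1}$ if $j$ is even and $yv_j=v_{j+1}$ if $j$ is odd. Let all other products $xv_j$, $yv_j$ be zero. This makes $M$ an $A$-module. Every word longer than $2h$ acts as zero, and so does $(xy)^h=w_{4h-2}$. Thus $w_i$ acts as zero for $i>4h-3$. Since $4h-3\le m$, we see that $M$ is an $A_m$-module, and hence a $kG_m$-module.

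Here $B_1=x$ and $C_1=y$. The product $yx$ sends $v_0,v_2,\dots,v_{2h-2}$ to $v_2,v_4,\dots,v_{2h}$ and kills the other basis vectors, so it has rank $h$. Lemma \ref{twist} gives the first inequality. The second holds because $h\ge m/4$, and the third is Bernoulli's inequality.
\end{proof}

\begin{cor}\label{lowp}
Let $q=p^t$ and $r=\lfloor m/2\rfloor+2$. If $r>2(p-1)$, then $1-R(m,q)\ge(1-2(p-1)/r)^t$.
\end{cor}

\begin{proof}
Put $\Lambda=k[z]/(z^r)$. The words $w_i$ with $i>m$ have length at least $r$. So $x\mapsto zE_{1,2}$, $y\mapsto zE_{2,1}$ defines a homomorphism from $A_m$ to the $2\times2$ matrices over $\Lambda$. This restricts to a homomorphism
\begin{equation}\label{pi}
\pi:G_m\to GL_2(\Lambda),\qquad \pi(u_1(a))=I+azE_{1,2},\quad \pi(u_2(b))=I+bzE_{2,1}.
\end{equation}
Let $M$ be the space of forms of degree $p-1$ in $X_1,X_2$ with coefficients in $\Lambda$. It has dimension $pr$ over $k$. The element $u_1(a)$ acts by $X_2\mapsto X_2+azX_1$, and $u_2(b)$ by $X_1\mapsto X_1+bzX_2$. Thus $C_{p-1}B_{p-1}$ multiplies $X_2^{p-1}$ by $z^{2(p-1)}$ and kills the other monomials. Its rank over $k$ is $r-2(p-1)$, and Lemma \ref{twist} applies.
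\end{proof}

\textbf{Example:} Let $q=2$. Then $D(m,2)$ is a union of cycles. The number of points on each cycle is the order $o$ of $g=(1+x)(1+y)$, and each cycle contributes 1 to the dimension. So $R(m,2)=1/o$. Let $\ell=\lfloor(m+3)/2\rfloor$ be the length of $w_m$. We have $g^{2^j}=1+(g-1)^{2^j}=1$ as soon as $2^j>\ell$, so $o\le2\ell\le m+3$. Hence
$$\frac1{m+3}\le R(m,2)\le\frac2{m+2}.$$

\begin{center}
\textsc{4. Digit Sums Of Exponents}
\end{center}

We now bound the rank from above. Base $p$ digits of exponents are the basic tool in [3] and [1], and they are used to show that lifted codes and storage codes have high rate in [8] and [5]. The counting step below is in the style of Croot, Lev and Pach [4].

Let $\sigma(e)$ be the sum of the base $p$ digits of an integer $e\ge0$. Then
$$\sigma(e)\le e,\qquad\sigma(pe)=\sigma(e),\qquad\sigma(e+f)\le\sigma(e)+\sigma(f).$$
For $e>0$, let $\bar e\in\{1,\dots,q-1\}$ be congruent to $e$ modulo $q-1$. One reaches $\bar e$ from $e$ by repeatedly taking the sum of the base $q$ digits, so $\sigma(\bar e)\le\sigma(e)$. In particular, a positive multiple of $q-1$ has digit sum at least
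$$\delta=t(p-1).$$

Put $\omega_1=1$ and $\omega_i=\lfloor(i+3)/2\rfloor$ for $i\ge2$. For a vector $e=(e_1,\dots,e_m)$ of exponents, put $\|e\|=\sum_i\omega_i\sigma(e_i)$. The monomials with all exponents at most $q-1$ form a basis of the functions on $k^m$. For a real number $D$, let $V_D$ be the span of those with $\|e\|\le D$.

\begin{lem}\label{drop}
The matrix $H(m,q)$, regarded as a map from $k[P^*]$ to $k[L^*]$, sends $V_D$ into $V_{D-\delta}$.
\end{lem}

\begin{proof}
For each $\lambda\in k$, the line $[\eta]$ has exactly one point with $\xi_1=\lambda$. Solving (\ref{inc}) recursively gives its coordinates as polynomials $\xi_i=f_i(\lambda,\eta_1,\dots,\eta_m)$. Give $\lambda$ weight 1 and $\eta_j$ weight $\omega_j$. We have $\omega_2=2$, $\omega_3=\omega_2+1$, and $\omega_i=\omega_{i-2}+1$ for $i\ge4$. By induction, $f_i$ is homogeneous of weight $\omega_i$.

Call $\sigma(a)+\|b\|$ the \textit{height} of the monomial $\lambda^a\eta^b$. Height is subadditive under multiplication and is unchanged by taking $p$th powers. Every monomial of $f_i$ has height at most $\omega_i$, and so the same holds for $f_i^{p^j}$. Now $f_i^{e_i}$ is a product of $\sigma(e_i)$ factors of the form $f_i^{p^j}$. Therefore every monomial of $\prod_if_i^{e_i}$ has height at most $\|e\|$.

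The image of $\xi^e$ under $H(m,q)$ is $\sum_{\lambda\in k}\prod_if_i^{e_i}$. A monomial $\lambda^a\eta^b$ contributes only if $a$ is a positive multiple of $q-1$, and then $\|b\|\le\|e\|-\delta$. Replacing each positive $b_j$ by $\bar b_j$ does not change the function $\eta^b$ and does not increase $\|b\|$.
\end{proof}

Choose $e$ uniformly from $\{0,\dots,q-1\}^m$, and let $X=\|e\|$. By Lemma \ref{drop}, the kernel of $H(m,q)$ has dimension at least $\dim V_D-\dim V_{D-\delta}$. That is,
\begin{equation}\label{window}
R(m,q)\ge\Pr(D-\delta<X\le D)\qquad\text{for every real }D.
\end{equation}

\begin{lem}\label{up}
For every $q=p^t$, the first inequality of (\ref{A}) and the second inequality of (\ref{B}) hold.
\end{lem}

\begin{proof}
Write $R=R(m,q)$ and
$$S=\sum_{i=1}^m\omega_i^2\le\frac14\sum_{i=1}^m(i+3)^2\le\frac{(m+4)^3}{12}.$$
The digits of the $e_i$ are independent and uniform on $\{0,\dots,p-1\}$. So $X$ has variance $tS(p^2-1)/12$.

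Let $Y$ be uniform on the real interval $[0,\delta)$ and independent of $X$. By (\ref{window}), the density of $X+Y$ is at most $c=R/\delta$. Hence $X+Y$ is farther than $\tau$ from its mean with probability at least $1-2c\tau$. Its variance is therefore at least $\int_0^{1/(2c)}2\tau(1-2c\tau)\,d\tau=1/(12c^2)$. This gives $tS(p^2-1)+\delta^2\ge\delta^2/R^2$, so
$$R^{-2}\le1+\frac{(p+1)S}{(p-1)t}\le1+\frac{3S}t\le1+\frac{(m+4)^3}{4t}.$$

For the other bound we use Hoeffding's inequality [9]. It states that a sum of independent variables, with values in intervals of lengths $c_j$, differs from its mean by $\tau$ or more with probability at most $2\exp(-2\tau^2/\sum c_j^2)$. For $X$ we have $\sum c_j^2=t(p-1)^2S$. Take $\tau=\delta/2$, and let $D$ be the mean of $X$ plus $\tau$. Then (\ref{window}) gives
$$1-R\le2\exp\left(-\frac t{2S}\right)\le2\exp\left(-\frac{6t}{(m+4)^3}\right).\qedhere$$
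\end{proof}

Theorem \ref{main} follows from Corollary \ref{low2} and Lemma \ref{up}. Theorem \ref{oddp} follows from Corollary \ref{lowp} and Lemma \ref{up}.

\begin{center}
\textsc{5. Reed--Solomon Local Codes}
\end{center}

We use the notation of Theorem \ref{tanner}. Since $G$ need not be a $p$-group, Lemma \ref{dom} is no longer available. In its place we keep $z$ as an indeterminate, and compare the equations over $k[z]$ with their reduction modulo $\varphi$.

Suppose that each of the $s$ copies of $(k,+)$ acts linearly on a vector space $W$, through operators which we also call $u_i(a)$. Put
$$C(W)=\{w\in W:\ a\mapsto u_i(a)w\text{ has degree at most }d_i\text{ for all }i\}.$$
Then $C=C(k[G])$. The space $C(W)$ is the common kernel of the operators $\sum_{a\in k}c(a)u_i(a)$, where, for each $i$, the function $c$ runs through a basis of the dual of the Reed--Solomon code of degree $d_i$.

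Let $V$ be the space of forms of degree $q-1$ in $X_1,\dots,X_s$ over $k$. Its dimension is $\binom{q+s-2}{s-1}$. Put
$$\mathcal M=V\otimes k[G]\otimes k[z].$$
Let $u_i(a)$ act $k[z]$-linearly on $\mathcal M$, by the substitution $X_{i+1}\mapsto X_{i+1}+azX_i$ on the forms together with its usual action on $k[G]$. Then $C(\mathcal M)$ is the kernel of a matrix $\Theta$ over $k[z]$. This matrix has $|G|\dim V$ columns, and its entries have degree at most $q-1$. In what follows, $\deg$ always means degree in $z$.

\begin{lem}\label{lead}
Let $0\ne w\in C(\mathcal M)$. If a monomial of $V$ occurs in the coefficient of $z^{\deg w}$ in $w$, then its exponent of $X_{i+1}$ is at most $d_i$, for every $i$.
\end{lem}

\begin{proof}
Fix $i$, and write $d=d_i$ and $u=u_i$. Fix a monomial $\mu$ in the variables other than $X_i$ and $X_{i+1}$, of total degree $q-1-h$. For $0\le j\le h$, let $y_j\in k[G]\otimes k[z]$ be the coefficient of $\mu X_i^{h-j}X_{i+1}^j$ in $w$. Put $y_j=0$ for $h<j\le q-1$. We must show that $\deg y_j<\deg w$ for $j>d$.

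The coefficient of $\mu X_i^h$ in $u(a)w$ is $u(a)\sum_ja^jz^jy_j$. As a function of $a$, it has degree at most $d$. So there are $Q_0,\dots,Q_d\in k[G]\otimes k[z]$ with
\begin{equation}\label{untwist}
\sum_{j=0}^{q-1}a^jz^jy_j=\sum_{l=0}^da^lu(-a)Q_l\qquad(a\in k).
\end{equation}
Let $U=u(k)$, which is a $p$-group. There are unique $c_{jl}\in kU$ such that $a^lu(-a)=\sum_{j=0}^{q-1}a^jc_{jl}$ for all $a\in k$. Comparing coefficients in (\ref{untwist}) gives
\begin{equation}\label{coef}
z^jy_j=\sum_{l=0}^dc_{jl}Q_l\qquad(0\le j\le q-1).
\end{equation}
The augmentation map of $kU$ sends $c_{jl}$ to 1 if $j=l$, and to 0 otherwise. The augmentation ideal is nilpotent, so the square matrix $(c_{jl})_{0\le j,l\le d}$ is invertible over $kU$.

Elements of $kU$ do not raise the degree in $z$. Hence the equations (\ref{coef}) with $j\le d$ show that $\deg Q_l\le d+\deg w$ for all $l$. The equations with $j>d$ then give $\deg y_j\le d-j+\deg w<\deg w$.
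\end{proof}

\begin{cor}\label{generic}
The rank $\kappa$ of the free $k[z]$-module $C(\mathcal M)$ is at most $\nu|G|$.
\end{cor}

\begin{proof}
By Lemma \ref{lead}, the leading coefficients of elements of $C(\mathcal M)$ lie in a fixed space of dimension $\nu|G|$. So the elements of degree less than $h$ form a space of dimension at most $h\nu|G|$. Multiplying a basis of $C(\mathcal M)$ by powers of $z$ shows that this dimension is at least $\kappa h-O(1)$. Let $h\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tanner}]
We compute the dimension of $C(\mathcal M/\varphi\mathcal M)$ in two ways.

Through $\pi$, the space $V\otimes\Lambda$ is a $kG$-module of dimension $n\dim V$. The action of the $u_i(a)$ on $\mathcal M/\varphi\mathcal M$ is the diagonal action on $(V\otimes\Lambda)\otimes k[G]$. By (\ref{free}),
$$\dim C(\mathcal M/\varphi\mathcal M)=n\dim V\dim C.$$

On the other hand, this space is the kernel of $\Theta$ modulo $\varphi$. Let $\theta_1,\theta_2,\dots$ be the nonzero invariant factors of $\Theta$ over $k[z]$. Their product divides a nonzero minor of $\Theta$, so the sum of their degrees is at most $(q-1)|G|\dim V$. The Smith normal form and Corollary \ref{generic} give
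$$\dim C(\mathcal M/\varphi\mathcal M)=n\kappa+\sum_j\deg\gcd(\theta_j,\varphi)\le n\nu|G|+(q-1)|G|\dim V.$$
Dividing by $n|G|\dim V$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{limit}]
By Lemma \ref{coset}, the edges of $D(m,q)$ are the elements of $G_m$. The edges at the point $gU_1$ are the $gu_1(a)$, with labels $g_x+a$. The edges at the line $gU_2$ are the $gu_2(b)$, with labels $g_y+b$. Translation preserves degree, so $T(m,q;d_1,d_2)$ is the code $C$ of Theorem \ref{tanner}, with $s=2$, $\varphi=z^r$, $r=\lfloor m/2\rfloor+2$ and $\pi$ as in (\ref{pi}).

Here $\nu=\max\{0,d_1+d_2+2-q\}$ and $\dim V=q$. So the rate is at most $\nu/q+(q-1)/r$. The code has length $q^{m+1}$ and is defined by $q^m(2q-2-d_1-d_2)$ linear equations, so the rate is at least $\nu/q$. Let $m\to\infty$.
\end{proof}

\vspace{5mm}

\textsc{References:}\\

[1] O. Arslan, \emph{The dimensions of LU(3,q) codes}, arXiv:0802.0015.

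[2] N. Bergeron, P. Linnell, W. L\"uck, R. Sauer, \emph{On the growth of Betti numbers in $p$-adic analytic towers}, Groups Geom. Dyn., vol. 8, 2014, pp. 311-329.

[3] D.B. Chandler, P. Sin, Q. Xiang, \emph{Incidence modules for symplectic spaces in characteristic two}, arXiv:0801.4392.

[4] E. Croot, V.F. Lev, P.P. Pach, \emph{Progression-free sets in $\mathbb Z_4^n$ are exponentially small}, Ann. of Math., vol. 185, 2017, pp. 331-337.

[5] H. Deng, H. Huang, G. Weng, Q. Xiang, \emph{The BCH family of storage codes on triangle-free graphs is of unit rate}, arXiv:2310.04820.

[6] I. Dinur, S. Liu, R.Y. Zhang, \emph{New codes on high dimensional expanders}, arXiv:2308.15563.

[7] M. Farber, \emph{Geometry of growth: approximation theorems for $L^2$ invariants}, arXiv:dg-ga/9703014.

[8] A. Guo, S. Kopparty, M. Sudan, \emph{New affine-invariant codes from lifting}, Proc. ITCS, 2013, pp. 529-540.

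[9] W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc., vol. 58, 1963, pp. 13-30.

[10] J.-L. Kim, U. Peled, I. Perepelitsa, V. Pless, S. Friedland, \emph{Explicit construction of families of LDPC codes with no 4-cycles}, IEEE Trans. Inform. Theory, vol. 50, 2004, pp. 2378-2388.

[11] S. Kopparty, I. Tamo, \emph{Algebraic expander codes}, arXiv:2603.24788.

[12] F. Lazebnik, V.A. Ustimenko, \emph{Explicit construction of graphs with an arbitrary large girth and of large size}, Discrete Applied Math., vol. 60, 1995, pp. 275-284.

[13] F. Lazebnik, Y. Wang, \emph{Some families of graphs, hypergraphs and digraphs defined by systems of equations}, arXiv:2503.07915.

[14] N.S.N. Sastry, P. Sin, \emph{The code of a regular generalized quadrangle of even order}, Proc. Symposia in Pure Mathematics, vol. 63, 1998, pp. 485-496.

[15] P. Sin, Q. Xiang, \emph{On the dimensions of certain LDPC codes based on $q$-regular bipartite graphs}, IEEE Trans. Inform. Theory, vol. 52, 2006, pp. 3735-3737.

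\end{document}
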